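# WHICH FREE ARRANGEMENTS WITH SMALL EXPONENTS ARE $K(\pi,1)$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine, in every dimension, which free complex arrangements with at most one exponent greater than 3 are $K(\pi,1)$. The only obstructions are localizations belonging to one explicit family. It follows that a counterexample to Saito's conjecture has two exponents greater than 3 or three exponents equal to 3, so that the counterexample of Edelman and Reiner has the fewest possible hyperplanes. We also produce counterexamples with exponents $\{1,a,b\}$ whenever $a\le b\le 2a-4$, and show that there are none when $b\ge 2a-1$.

## I. Definitions and introduction

An *arrangement* $\mathcal A$ is a finite set of linear hyperplanes in $V=\mathbb C^\ell$, which we assume to have intersection zero. Its *rank* is $\ell$. It is $K(\pi,1)$ if its complement $M(\mathcal A)$ has a contractible universal cover. Let $S$ be the polynomial ring of $V$, and choose a linear form $\alpha_H$ defining each $H\in\mathcal A$. The derivations $\theta$ of $S$ with $\theta(\alpha_H)\in\alpha_HS$ for all $H$ form a module $D(\mathcal A)$, which contains the Euler derivation $\theta_E$. When this module is free, $\mathcal A$ is called *free*. Its *exponents* $1=d_1\le\dots\le d_\ell$ are the polynomial degrees of a homogeneous basis.

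A *flat* $X$ is an intersection of hyperplanes of $\mathcal A$, and its rank is its codimension. The *localization* $\mathcal A_X$ consists of the hyperplanes containing $X$, viewed in $V/X$. A *pencil* is a localization of rank two with at least three members, and a *triangle* is one with exactly three. An arrangement is *graphic* if it is defined by the differences $p_i-p_j$ along the edges of a graph, where the $p_i$ are affinely independent linear forms. We write $K_j$ for the arrangement of the complete graph on $j$ vertices.

Deligne [De] proved that real simplicial arrangements, among them the Coxeter arrangements, are $K(\pi,1)$. The same holds for supersolvable arrangements [Te]. Saito conjectured that it holds for all free arrangements. Edelman and Reiner [ER2] disproved this with nine planes in dimension three, having exponents $\{1,4,4\}$. Recently Mücksch [Mü] found counterexamples among the ideal subarrangements of Weyl arrangements, including one with exponents $\{1,3,3,3\}$. On the algebraic side, Tohăneanu [To] studied the supersolvability of free arrangements whose exponents are 1's, 2's and at most one 3.

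We show that the exponents $\{1,4,4\}$ and $\{1,3,3,3\}$ mark the places where the conjecture begins to fail, and we characterize all counterexamples with $d_{\ell-1}\le3$. The result is stated in §II and proved in §V. One case, the Coxeter arrangement $D_4$ with a hyperplane removed, requires periods of K3 surfaces and is treated in §III. The last section concerns larger exponents in dimension three.

We use Saito's criterion and the Addition-Deletion Theorem [OT, Theorems 4.19 and 4.51], together with the following facts.

* Localizations of a free arrangement are free, its Poincaré polynomial is $\prod(1+d_it)$, and the exponent 1 occurs once for each irreducible factor [OT, Chapter 4].
* A free arrangement is *formal*: the linear relations among the $\alpha_H$ are spanned by those supported on pencils [Yu]. If it is also irreducible, any two hyperplanes are therefore joined by a chain of overlapping pencils.
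* A graphic arrangement is free exactly when the graph is chordal. It is then supersolvable, and its exponents are the nonzero numbers of earlier neighbors in a vertex ordering for which the earlier neighbors of each vertex form a clique (see [ER1]).
* Localizations of a $K(\pi,1)$ arrangement are $K(\pi,1)$ [Pa1, Lemma 1.1].
* If $X$ is *modular*, that is, $X+Y$ is a flat for every flat $Y$, then $M(\mathcal A)\to M(\mathcal A_X)$ is a fiber bundle [Pa2, FP].

## II. Counterexamples with small exponents

For $p\ge1$, let $\mathcal C_p$ be the arrangement in $\mathbb C^{p+1}$ with forms

$$\{x_0\}\cup\{x_i+x_0,\ x_i-x_0,\ x_i-x_{i+1}\mid 1\le i\le p\},\qquad\text{where } x_{p+1}=-x_1 .$$

The arrangement $\mathcal C_2$ is simplicial. The arrangement $\mathcal C_3$ is Mücksch's example [Mü, Proposition 5.5] in different coordinates.

**Theorem 2.1.** *Let $\mathcal A$ be a free arrangement with at most one exponent greater than 3. Then $\mathcal A$ is $K(\pi,1)$ if and only if no localization of $\mathcal A$ is linearly isomorphic to $\mathcal C_p$ for any $p\ge3$. If $\mathcal A$ is not $K(\pi,1)$, then at least three of its exponents equal 3.*

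**Corollary 2.2.** (1) *Let $E$ be a multiset of positive integers containing 1 and having at most one member greater than 3. All free arrangements with exponents $E$ are $K(\pi,1)$ if and only if 3 occurs at most twice in $E$.*

(2) *A free arrangement with at most nine hyperplanes is $K(\pi,1)$, except possibly when its exponents are $\{1,4,4\}$.*

Given the theorem and Proposition 2.4 below, only the counterexamples in (1) need comment. Begin with $\mathcal C_3$. For each further exponent $d$, add a new variable $y$ and the forms $y-jx_0$ for $1\le j\le d$. The result is free with exponents $E$ and has $\mathcal C_3$ as a localization.

We first prove the easier direction of the theorem, using a version of the simple triangle test of [FR].

**Lemma 2.3.** *Consider a locally finite set of affine hyperplanes in $\mathbb R^k$, $k\ge2$. Suppose that $k+1$ of them bound a closed simplex meeting none of the others. Then these $k+1$ hyperplanes have pairwise commuting meridians in the complexified complement.*

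*Proof.* Let $t_0,\dots,t_k$ be the barycentric coordinates. Choose $\epsilon>0$ so that the region where all $t_i>-\epsilon$ misses the other hyperplanes. Take an increasing homeomorphism $\phi:\mathbb R\to(-\epsilon,\infty)$ with $\phi(t)\ge t$, and with equality for $t\ge-\epsilon/2$. The map $g(t)_i=\phi(t_i)/\sum_j\phi(t_j)$ preserves the signs of the $t_i$, takes values in that region, and is the identity near the simplex.

Applying $g$ to real parts therefore maps the complexified complement of the $k+1$ hyperplanes into that of all the hyperplanes, and fixes a meridian of each facet. The fundamental group of the former space is abelian [Hat]. $\square$

Write $\mathbf e(w)=\exp(2\pi\sqrt{-1}\,w)$.

**Proposition 2.4.** *The arrangement $\mathcal C_p$ is free with exponents $\{1,3,\dots,3\}$. For $p\ge3$ it is not $K(\pi,1)$.*

*Proof.* The case $p=1$ is a pencil of four lines. For $p\ge2$, deleting $x_p+x_1$ leaves a chordal graph on $x_0,-x_0,x_1,\dots,x_p$, with exponents $\{1,2,3,\dots,3\}$. The restriction to the deleted hyperplane is $\mathcal C_{p-1}$. Freeness follows by Addition-Deletion.

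Let $p\ge3$. As in [Mü], we look for commuting loops near one hyperplane. Let $N$ be the set of $w\in(\mathbb C\setminus\mathbb Z)^p$ with $\sum w_i=\frac12$. By Lemma 2.3, the hyperplanes $w_i=0$ have commuting meridians in $N$. Map $N\times S^1\times S^1$ to $M(\mathcal C_p)$ by sending $(w,\lambda,\mu)$ to the point with

$$x_1=\mu,\qquad x_{i+1}=\mathbf e(w_i)\,x_i,\qquad x_0=\tfrac12\lambda\mu\min_{i\ge1}|x_i| .$$

The $p$ meridians and the two circles give $p+2$ commuting loops. The winding numbers along them of the functions $(x_i-x_{i+1})/(x_i+x_0)$, $x_0/(x_1+x_0)$ and $x_1+x_0$ form an identity matrix. So $\pi_1(M(\mathcal C_p))$ contains $\mathbb Z^{p+2}$. As $M(\mathcal C_p)$ has the homotopy type of a complex of dimension $p+1$, it is not aspherical. $\square$

## III. A 4-dimensional arrangement

Let $\mathcal P$ be the arrangement with the eleven forms

$$\{s,\ t,\ v,\ u\pm s\pm t\pm v\}.$$

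Adding $u$ gives the Coxeter arrangement $D_4$. Thus $\mathcal P$ is isomorphic to an ideal subarrangement of $D_4$. Such arrangements are considered in [AR], but [Mü] revealed errors in that paper, and we do not use it.

**Theorem 3.1.** *The arrangement $\mathcal P$ is $K(\pi,1)$.*

We follow the method that Allcock used for cubic and Enriques surfaces, and we need two published results.

The first is Allcock's theorem [Al]. Let $N$ be a complete simply connected Kähler manifold of nonpositive sectional curvature. Remove a locally finite family of complete totally geodesic complex hypersurfaces, any two of which are orthogonal wherever they meet. Then what remains is aspherical.

The second is due to Matsumoto, Sasaki and Yoshida ([MSY]; see also [HLTY, §2]). Let $\Lambda=U\oplus U\oplus\langle-1\rangle\oplus\langle-1\rangle$, where $U$ is the hyperbolic plane. Let $\mathbb D$ be the Hermitian symmetric space of positive definite 2-planes in $\Lambda\otimes\mathbb R$, which has complex dimension four. For $e\in\Lambda$ with $e^2<0$, the planes orthogonal to $e$ form a totally geodesic hypersurface $\mathbb D_e$, itself a symmetric space of noncompact type. Put

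$$\mathbb D^\circ=\mathbb D\setminus\bigcup_{e^2=-1}\mathbb D_e .$$

The union is locally finite. Let $\mathbb X$ be the space of ordered sextuples of lines in general position in $\mathbb P^2$, modulo projective equivalence. Blowing up the fifteen nodes of such a sextuple and taking the double cover branched over the six proper transforms gives a K3 surface. The part of its second integral cohomology on which the covering involution acts by $-1$ is $\Lambda$, with the form multiplied by 2. The theorem says that the period map identifies $\mathbb X$ with the quotient of $\mathbb D^\circ$ by the projective monodromy group, a congruence subgroup of level two acting freely on $\mathbb D^\circ$. Thus $\mathbb D^\circ\to\mathbb X$ is a covering.

*Proof of Theorem 3.1.* To $(s,t,u,v)$ associate the six lines

$$\xi=\pm s,\qquad \eta=\pm t,\qquad \xi+\eta=u\pm v$$

in the $(\xi,\eta)$-plane. They are in general position in $\mathbb P^2$ exactly when $(s,t,u,v)\in M(\mathcal P)$. Let $Z\subset\mathbb X$ be the closed set of sextuples for which $L_1\cap L_2$, $L_3\cap L_4$ and $L_5\cap L_6$ are collinear. Given such a sextuple, send the line through these points to infinity, and take the midlines of the first two pairs as axes. This puts the sextuple in the displayed form, uniquely up to a common scalar. Hence $M(\mathcal P)/\mathbb C^*$ is homeomorphic to $Z$, and it suffices to show that $Z$ is aspherical.

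For a sextuple in $Z$, the line at infinity passes through three nodes. Its proper transform has self-intersection $-2$ and misses the branch curve. So it lifts to two disjoint curves of self-intersection $-2$, exchanged by the involution. Their difference has square $-4$ and corresponds to a vector $w\in\Lambda$ with $w^2=-2$, orthogonal to the period. On a component $\tilde Z$ of the preimage of $Z$ in $\mathbb D^\circ$, this vector is constant up to sign. Thus $\tilde Z\subset\mathbb D_w\cap\mathbb D^\circ$. Both are connected manifolds of real dimension six, and $\tilde Z$ is closed in $\mathbb D^\circ$. By invariance of domain they are equal.

It remains to see that the hypersurfaces $\mathbb D_e\cap\mathbb D_w$ of $\mathbb D_w$, for $e^2=-1$, meet orthogonally. Fix $\Pi\in\mathbb D_w$. The lattice $\Lambda\cap\Pi^\perp$ is negative definite. It is therefore an orthogonal sum $\mathbb Ze_1\oplus\dots\oplus\mathbb Ze_k\oplus\Lambda_0$, where $\pm e_1,\dots,\pm e_k$ are all its vectors of square $-1$. Since $w^2=-2$, either $w\in\Lambda_0$ or $w=\pm e_i\pm e_j$. In both cases any two of the projections $\bar e_i$ to $w^\perp$ are proportional or orthogonal.

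The tangent space of $\mathbb D_w$ at $\Pi$ is $\operatorname{Hom}(\Pi,\Pi^\perp\cap w^\perp)$, and the normal space of $\mathbb D_{e_i}\cap\mathbb D_w$ in it is $\operatorname{Hom}(\Pi,\mathbb R\bar e_i)$. So any two of our hypersurfaces through $\Pi$ coincide or are orthogonal. Allcock's theorem now shows that $\tilde Z$ is aspherical. $\square$

## IV. Decomposing a free arrangement

Throughout this section $\mathcal A$ is free. For a flat $X$, let $F_X$ be the free $S$-module obtained from $D(\mathcal A_X)$ by extension of scalars. Restricting derivations to the functions on $V/X$ gives a graded map $\rho_X:D(\mathcal A)\to F_X$. Call $X$ *split* if $\rho_X$ is onto. The relation of this map to modularity and to freeness of the fiber is studied in [Mod]; we prove what we need directly.

**Lemma 4.1.** (1) *Any exponent of $\mathcal A_X$ greater than $d_{\ell-1}$ equals $d_\ell$.*

(2) *If all exponents of $\mathcal A_X$ after the first are at least $d_{\ell-1}$, then $X$ is split.*

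*Proof.* The map $\rho_X$ is onto near any point lying on at most one hyperplane $H$. This is clear unless $H\notin\mathcal A_X$. In that case any vector field can be made tangent to $H$ by adding a field parallel to $X$. So the cokernel is supported in codimension at least two.

Let $\theta_1,\dots,\theta_\ell$ be a homogeneous basis, and let $\phi:F_X\to S(-d)$ be a graded surjection with $d\ge d_{\ell-1}$. For $i<\ell$ the polynomial $\phi\rho_X(\theta_i)$ has degree $d_i-d\le0$, so it is constant. If these constants all vanish, the image of $\phi\rho_X$ is the principal ideal generated by $\phi\rho_X(\theta_\ell)$. By the first paragraph this generator is a nonzero constant, and $d=d_\ell$. This proves (1), and shows that $\phi\rho_X$ is always onto.

If $\rho_X$ is not onto, Nakayama's lemma supplies a graded surjection $\phi:F_X\to S(-d)$ for which $\phi\rho_X$ is not onto. Since $\rho_X(\theta_E)$ is the Euler derivation of $\mathcal A_X$, the degree $d$ is one of the remaining exponents of $\mathcal A_X$. This proves (2). $\square$

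**Lemma 4.2.** *Let $X$ be split of rank $r\geq1$. There is a free arrangement $\mathcal B$ of rank $\ell-r+1$ such that*

(1) *$M(\mathcal A)\to M(\mathcal A_X)$ is a fiber bundle with fiber $M(\mathcal B)/\mathbb C^*$;*

(2) *the exponents of $\mathcal A$ are those of $\mathcal A_X$ together with those of $\mathcal B$ after the first;*

(3) *if $\mathcal B$ has a localization $\mathcal C_p$ with $p\ge3$, then so does $\mathcal A$.*

*Proof.* The values of $D(\mathcal A)$ at a point form the smallest flat containing that point, and likewise for $\mathcal A_X$. Evaluating $\rho_X$ at a generic point of a flat $Y$, we find that the image of $Y$ in $V/X$ is a flat. So $X$ is modular.

Choose $v\in V$ on no member of $\mathcal A_X$. Let $\mathcal B$ be the arrangement cut out by $\mathcal A$ on $W=X+\mathbb Cv$. The members of $\mathcal A_X$ all cut out the hyperplane $X$, and (1) follows. If a flat $Y$ contains a point of $W\setminus X$, then $X+Y$ is a flat containing $X$ and $v$, so $X+Y=V$. Hence

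$$(*)\qquad\text{restriction to $X$, and so to $W$, is injective on the linear forms vanishing on such a $Y$.}$$

In particular the hyperplanes outside $\mathcal A_X$ have distinct traces on $W$.

The kernel of $\rho_X$ is a free summand of $D(\mathcal A)$ consisting of vector fields parallel to $X$. By Saito's criterion, a basis of it has determinant $\prod_{H\notin\mathcal A_X}\alpha_H$. The same criterion shows that this basis, together with $\theta_E$, restricts to a basis of $D(\mathcal B)$. This proves freeness and (2).

For (3), let $\mathcal C\cong\mathcal C_p$ be a localization of $\mathcal B$. If $X\notin\mathcal C$, then $(*)$ identifies $\mathcal C$ with a localization of $\mathcal A$. Suppose $X\in\mathcal C$, and lift the other members of $\mathcal C$ to $\mathcal A$. Triangles not containing $X$ lift to dependent triples, by $(*)$. A triangle containing $X$ lifts to a dependent triple $H,H',h$, where $h=X+(H\cap H')\in\mathcal A_X$.

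Two triangles through $X$ in a common $K_4$ give the same $h$. Indeed, the other five members of this $K_4$ form two overlapping triangles, so their lifted forms span a space of dimension three. Its restriction to $X$ has dimension two, so only one line of it vanishes on $X$. By inspection, the triangles through any given hyperplane of $\mathcal C_p$ are connected by such $K_4$'s. Therefore a single $h$ serves for all of them.

With $h$ as the lift of $X$, every triangle of $\mathcal C$ lifts to a dependent triple. All of $\mathcal C_p$ is obtained from the $p+1$ forms $x_0,\,x_i-x_0$ by completing triangles. So the lifted forms span a space of dimension $p+1$, on which restriction to $W$ is injective. This space can contain no further form of $\mathcal A$, and the lifts are the required localization. $\square$

Say that $\mathcal A$ is the *parallel connection* of two localizations $\mathcal A',\mathcal A''$ of rank at least two if it is their union, they share a hyperplane $H$, and the spans of their forms meet in $\mathbb C\alpha_H$. The flat of $\mathcal A'$ is then split. For $D(\mathcal A')$ is generated by its Euler derivation and by derivations killing $\alpha_H$, and the latter extend to derivations killing all forms of $\mathcal A''$.

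Counting pairs of hyperplanes and comparing with the Poincaré polynomial gives

$$\sum_{\text{pencils }T}\binom{|T|-1}{2}=\sum_i\binom{d_i}{2}.\tag{4.1}$$

**Lemma 4.3.** *If $\mathcal A$ has exponents $\{1,2,k\}$ with $k\ge2$, then it is $K_4$ or a parallel connection of two pencils.*

*Proof.* A pencil with more than three members has $k+1$ members, by Lemma 4.1. By (4.1) there is then just one other pencil, and formality makes $\mathcal A$ their parallel connection.

Otherwise there are $1+\binom k2$ triangles, and $3+3\binom k2\le\binom{k+3}2$ gives $k\le4$. For $k=2$ we again have two pencils. For $k=3$ we have six hyperplanes and four triangles, which is the complete quadrilateral $K_4$. For $k=4$ we have the Fano configuration, which does not exist over $\mathbb C$. $\square$

Call two pencils *adjacent* if they lie in a localization of rank three that is not their parallel connection. Call $\mathcal A$ *linked* if its pencils are connected under adjacency. The next proof uses the idea of Hartshorne's connectedness theorem [Har].

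**Lemma 4.4.** *An irreducible free arrangement of rank at least two is linked or is a parallel connection.*

*Proof.* Suppose the pencils fall into two nonempty classes with no adjacency between them. Let $R\subset\mathbb C^{\mathcal A}$ be the space of relations among the $\alpha_H$, and define

$$\mu:S^{\mathcal A}\to S\otimes R^*,\qquad \mu(g)(r)=\sum_Hg_Hr_H\alpha_H .$$

The kernel is $D(\mathcal A)$, via $g_H=\theta(\alpha_H)/\alpha_H$. So the cokernel $Q=Q(\mathcal A)$ has projective dimension at most two. Near a point whose smallest flat is $Y$, it agrees with the module $Q(\mathcal A_Y)$ formed in the same way over $S$. By formality its support is the union of the rank two flats defining the pencils. Hence $Q$ is Cohen–Macaulay of codimension two, and so is $Q(T)$ for each pencil $T$.

Let $Q_i\subset Q$ be the submodule supported on the flats of class $i$. A localization of rank three containing pencils $T,T'$ of different classes is their parallel connection. Its module is $Q(T)\oplus Q(T')$: the columns of $\mu$ always sum to zero, so the column of the common hyperplane can be omitted. Thus $Q=Q_1\oplus Q_2$ away from the flats of rank four. Along those flats $Q$ has depth at least two, so sections extend uniquely across them. Therefore $Q=Q_1\oplus Q_2$ as graded modules.

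In degree zero this gives $R^*=W_1\oplus W_2$, and the image of $\mu$ decomposes accordingly. So each $g\in\mathbb C^{\mathcal A}$ is a sum $g_1+g_2$ with $\mu(g_1)\in S\otimes W_2$ and $\mu(g_2)\in S\otimes W_1$. For a pencil $T$ of class 1, the natural map $Q\to Q(T)$ kills $Q_2$, because $Q(T)$ has no embedded primes. So $\mu(g_1)$ vanishes on the relations of $T$, which means that $g_1$ is constant on $T$. Likewise $g_2$ is constant on each pencil of class 2.

The pencils of each class generate a partition of $\mathcal A$. Form the bipartite graph whose vertices are the parts of these two partitions and whose edges are the hyperplanes. It is connected, and the previous paragraph shows by a dimension count that it has $|\mathcal A|+1$ vertices. So it is a tree.

This tree has at least two vertices that are not leaves, hence an edge $H$ joining two such vertices. Let $\mathcal A'$ and $\mathcal A''$ consist of $H$ and the edges on its two sides, respectively. Every pencil lies in one of them. By formality, $R$ is the direct sum of their relation spaces, so their ranks add up to $\ell+1$. Their spans thus meet in $\mathbb C\alpha_H$, as required. $\square$

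**Lemma 4.5.** *An irreducible linked free arrangement with an exponent 2 is graphic.*

*Proof.* Let $\theta\in D(\mathcal A)$ be quadratic and not a multiple of $\theta_E$, and put $g_H=\theta(\alpha_H)/\alpha_H$. Call a pencil *active* if $g_H$ is not the same for all its members. Some pencil is active, and an active pencil has an exponent 2, so it is a triangle. A localization of rank three containing an active pencil and an adjacent one is irreducible and has an exponent 2. By Lemma 4.3 it is $K_4$.

For $K_3$ and $K_4$, the only quadratic derivation, up to scalars and multiples of $\theta_E$, is $p_i-p_j\mapsto p_i^2-p_j^2$. So on a $K_3$ or $K_4$ containing an active pencil, we can rescale and translate the vertices $p_i\in V^*$ to obtain $g_H=p_i+p_j$ for $H=\ker(p_i-p_j)$. These equations determine the vertices of each triangle. They also show that $q=\theta(p_i)-p_i^2$ does not depend on $i$. Since $\mathcal A$ is linked, all pencils are active triangles, and they all have the same $q$.

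Suppose $H$ has endpoints $p,p'$ in one triangle and $r,r'$ in another. Then $p+p'=g_H=r+r'$. Applying $\theta$ gives $p^2+p'^2=r^2+r'^2$, so $\{p,p'\}=\{r,r'\}$. The hyperplanes are therefore the edges of a graph in which every pencil is a 3-cycle. Every cycle gives a relation, and by formality the cycles span all relations. So $\mathcal A$ is the arrangement of this graph. $\square$

## V. Arrangements without split flats

**Proposition 5.1.** *Let $\mathcal A$ be irreducible and free, with $\ell\ge3$ and $d_{\ell-1}\le3$. Suppose it is not graphic and has no split flat of rank $r$ with $2\le r<\ell$. Then it is isomorphic to $\mathcal C_{\ell-1}$, $\mathcal P$ or $D_4$.*

*Proof.* The arrangement is not a parallel connection. By Lemmas 4.4 and 4.5, its exponents are $\{1,3,\dots,3,m\}$ with $m\ge3$. By Lemma 4.1, each proper irreducible localization of rank at least two has an exponent 2. Products and parallel connections of graphic arrangements are graphic. So Lemmas 4.4 and 4.5 show, by induction on rank, that every proper localization is graphic, necessarily with a chordal graph.

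Let $k_j$ be the number of localizations isomorphic to $K_j$. We claim that

$$k_{j+1}=\sum_i\binom{d_i}{j}\qquad(2\le j<\ell).\tag{5.1}$$

For a chordal graph this follows by counting cliques according to their last vertex. In general, Newton's identities express the right side as a polynomial of weighted degree at most $j$ in the Betti numbers. The $i$th Betti number is a sum of local terms over the flats of rank $i$. Multiplying out and grouping tuples of flats by their intersection, we write the right side as a sum, over flats $X$ of rank at most $j$, of terms depending only on $\mathcal A_X$. The left side is also such a sum. The two sides agree on every proper localization. By Möbius inversion their local terms agree, which proves (5.1).

*Case 1: $\ell=3$.* There are $m+4$ hyperplanes and $3+\binom m2$ triangles. Each hyperplane lies in at most $\lfloor(m+3)/2\rfloor$ triangles, and this forces $m=3$. So there are seven hyperplanes and six triangles, and some $H$ lies in at most two triangles. The other six hyperplanes support at most four triangles. Hence they form $K_4$, and $H$ forms triangles with two of its three pairs of opposite edges. This determines $H$ up to the symmetry of $K_4$, and $\mathcal A\cong\mathcal C_2$.

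For the other cases we fix some notation. A triangle through the hyperplane $x_0=0$ can be written as $\{x_0,\,x+x_0,\,x-x_0\}$, with $x$ unique up to sign. If two such triangles, given by $x$ and $x'$, lie in a $K_4$, then its sixth member is $x+x'$ or $x-x'$. This member lies in no triangle with $x_0$.

*Case 2: $\ell=4$ and $m\ge4$.* Here $|\mathcal A|=m+7$, $k_3=6+\binom m2$ and $k_4=2+\binom m3$. Each triangle lies in at most $\lfloor(m+4)/3\rfloor$ copies of $K_4$, so

$$4k_4\le\lfloor(m+4)/3\rfloor\,k_3 .$$

Since $24k_4-2(m+4)k_3=3m^2(m-5)$, we get $m\le5$. For both $m=4$ and $m=5$ the displayed inequality is an equality. So each triangle lies in exactly $m-2$ copies of $K_4$.

As $k_3>|\mathcal A|$, some hyperplane $x_0=0$ lies in $n\ge4$ triangles. Join two of these triangles when they lie in a $K_4$, and color the edge by the sixth member of that $K_4$. This is a proper edge coloring of a simple graph, regular of degree $m-2$, with at most $m+6-2n$ colors. Hence $n=4$ and every color occurs at every vertex. The graph is a 4-cycle or is complete, and opposite edges have the same color.

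Let $x_1,\dots,x_4$ give the triangles along a 4-cycle. Choose their signs so that the colors along it are $x_1-x_2$, $x_2-x_3$, $x_3-x_4$ and $x_4-\epsilon x_1$, with $\epsilon=\pm1$. The forms $x_0,\dots,x_3$ are independent, and for some scalars $\lambda,\nu$,

$$x_3-x_4=\lambda(x_1-x_2),\qquad x_4-\epsilon x_1=\nu(x_2-x_3).$$

Adding these gives $\lambda=\nu=-1$ and $\epsilon=1$, so $x_1+x_3=x_2+x_4$. Put $2u=x_1+x_3$, $2s=x_1-x_2$, $2t=x_2-x_3$ and $v=x_0$. The eleven forms found so far are those of $\mathcal P$. If $m=5$, the twelfth is proportional to one of $x_1\pm x_3$ and to one of $x_2\pm x_4$. It must be $u$, and $\mathcal A\cong D_4$.

*Case 3: $\ell\ge5$, or $\ell=4$ and $m=3$.* If $m\ge4$, then $k_5=\binom m4>0$. Since $K_5$ has an exponent 4, Lemma 4.1 gives $m=4$. So in all cases $\delta=m-3$ is 0 or 1, and $k_5=\delta$.

By a *block* we mean the $K_5$, if there is one, or a $K_4$ not contained in it. By (5.1) there are $\beta=\ell-1-\delta$ blocks and $3\beta+6\delta$ triangles. The incidence graph of blocks and triangles has $4\beta+6\delta$ vertices and equally many edges. So it contains a cycle $B_1,T_1,\dots,B_p,T_p$, with $T_i\subset B_i\cap B_{i+1}$ and indices modulo $p$. Two blocks share at most one triangle, so $p\ge3$. We number the cycle so that $B_p$ is a $K_4$.

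We claim that the forms of $T_1,\dots,T_p$ span $V^*$. Otherwise these triangles lie in a proper localization, given by a chordal graph. The triangles $T_{i-1}$ and $T_i$ lie in a maximal clique $B_i'\subset B_i$ of this graph, and the $B_i'$ are distinct. A chordal graph has a *clique tree*: a tree on its maximal cliques in which those containing any given vertex form a subtree. Every clique on the path from $B_i'$ to $B_{i+1}'$ contains $T_i$. Since $k_5\le1$, two maximal cliques share at most three vertices, so these $p$ paths have no edge in common. They form a closed walk in a tree with no repeated edge, which is impossible.

All the $T_i$ lie in $B_1\cup\dots\cup B_{p-1}$. Each block in this chain shares a triangle with the previous one, so

$$\ell=\operatorname{rank}(B_1\cup\dots\cup B_{p-1})\le p+1+\delta\le\beta+1+\delta=\ell .$$

Equality holds throughout. In particular, for $i\le p-2$ the block $B_{i+1}$ meets $B_1\cup\dots\cup B_i$ only in $T_i$.

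The triangles $T_{p-1}$ and $T_p$ lie in a $K_4$, so they share a hyperplane $x_0=0$. It belongs to both $B_{p-1}$ and $B_1$. Working backward along the chain, we see that it belongs to every $T_i$. Write $T_i=\{x_0,\,x_i\pm x_0\}$. The forms $x_0,\dots,x_p$ span $V^*$, so $\delta=0$ and they are a basis.

The blocks contribute one further form $x_i\pm x_{i+1}$ each, which accounts for all $3p+1$ hyperplanes. After changing signs, these forms are $x_i-x_{i+1}$ for $i<p$, and $x_p\pm x_1$. The minus sign would make $\mathcal A$ graphic. So $\mathcal A\cong\mathcal C_p$. $\square$

*Proof of Theorem 2.1.* By Proposition 2.4, an arrangement with a localization $\mathcal C_p$, $p\ge3$, is not $K(\pi,1)$. Conversely, suppose $\mathcal A$ is not $K(\pi,1)$. We show by induction on rank that it has such a localization and at least three exponents equal to 3.

If $\mathcal A$ is reducible, apply induction to a factor that is not $K(\pi,1)$. If it has a split flat $X$ of rank $r$ with $2\le r<\ell$, then by Lemma 4.2(1) one of $\mathcal A_X$ and $\mathcal B$ is not $K(\pi,1)$. Both have smaller rank and at most one exponent greater than 3. Parts (2) and (3) of that lemma transfer the conclusion to $\mathcal A$.

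Otherwise Proposition 5.1 applies, since free graphic arrangements and arrangements of rank at most two are $K(\pi,1)$. The arrangements $\mathcal C_2$ and $D_4$ are simplicial, and $\mathcal P$ is $K(\pi,1)$ by Theorem 3.1. Hence $\mathcal A\cong\mathcal C_p$ with $p\ge3$. $\square$

## VI. A 3-dimensional family

Suppose $a\le b\le2a-4$. Put $r=a-1\ge3$ and $\zeta=\mathbf e(1/r)$. Since $1\le 2r-1-b\le r-2$, we can choose a set $I\subset\mathbb Z/r$ of size $2r-1-b$ with $0\in I$ and $1,2\notin I$. Let $\mathcal E_{a,b}$ be the arrangement with forms

$$\{x,\,y,\,z\}\cup\{y-\zeta^iz\mid i\notin I\}\cup\{z-\zeta^jx\mid j\ne-1\}\cup\{x-\zeta^ky\mid k\ne-1\},$$

where $i,j,k\in\mathbb Z/r$. For $a=b=4$ this is the member of the family in [ER2] whose parameter is a primitive cube root of unity.

**Theorem 6.1.** *Let $a\le b$ be positive integers.*

(1) *If $b\le2a-4$, then $\mathcal E_{a,b}$ is free with exponents $\{1,a,b\}$ and is not $K(\pi,1)$.*

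(2) *If $a\le3$ or $b\ge2a-1$, then every free arrangement with exponents $\{1,a,b\}$ is $K(\pi,1)$.*

*Proof.* We regard the hyperplanes as lines in $\mathbb P^2$.

(1) Add the line $x=\zeta^{-1}y$. The point $x=y=0$ then lies on $r+2$ lines and is modular. So the enlarged arrangement is supersolvable with exponents $\{1,a,b+1\}$. The added line meets the others at that point, at $z=0$, and at the $r$ points where $y=\zeta^iz$ and $z=\zeta^{1-i}x$. All $r$ of these occur because $2\notin I$. The restriction thus has exponents $\{1,a\}$, and deletion gives the first claim.

On the plane $w_1+w_2+w_3=0$ in $\mathbb C^3$, set

$$(y/z,\ z/x,\ x/y)=(\mathbf e(w_1/r),\ \mathbf e(w_2/r),\ \mathbf e(w_3/r)).$$

This covers the projective complement by the complement of certain lines $w_i=n$ with $n\in\mathbb Z$. The sides of the triangle $w_1\le1$, $w_2\le0$, $w_3\le0$ are among them. The only other such lines that could meet this triangle are $w_1=0$, $w_2=-1$ and $w_3=-1$, and these are absent. By Lemma 2.3, three distinct lines of $\mathcal E_{a,b}$ have commuting meridians. They are independent in homology, so they generate $\mathbb Z^3$. The projective complement has the homotopy type of a 2-complex, so it is not aspherical.

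(2) By Theorem 2.1 we may assume $a\ge4$ and $b\ge2a-1$. We use the inflection argument for invariant lines of a foliation (see [MP]). Let $\theta$ be the basis element of degree $a$. Define a derivation $\theta'$ by $\theta'(\alpha)=\theta(\theta(\alpha))$ for linear $\alpha$. It lies in $D(\mathcal A)$ and has degree $2a-1$.

Suppose first that $\theta'\in S\theta_E+S\theta$. Then the integral curves of $\theta$ project into lines in $\mathbb P^2$. The resulting foliation has finitely many singular points, and two of these lines can meet only at such a point. So the lines form a pencil through some point $[v]$. Hence $\theta\equiv f\partial_v$ modulo $\theta_E$, with $f\neq0$ of degree $a$. Each $\alpha_H$ with $\alpha_H(v)\ne0$ divides $f$, so at least $b+1$ lines pass through $[v]$. This flat is split by Lemma 4.1, and $\mathcal A$ is $K(\pi,1)$ by Lemma 4.2.

Otherwise $b=2a-1$, and $\theta_E,\theta,\theta'$ is a basis. In an affine chart, let $\xi$ be the vector field induced by $\theta$. Then $\xi$ and its derivative $\nabla_\xi\xi$ along itself generate the vector fields tangent to all the lines. Both vanish at any zero of $\xi$, so the zeros of $\xi$ are exactly the intersection points of $\mathcal A$. At such a point let $L$ be the linear part of $\xi$, so that $L^2$ is that of $\nabla_\xi\xi$. The radial field at the point is tangent to the lines through it. Hence the identity is a linear combination of $L$ and $L^2$, and $L$ is invertible.

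On each line of $\mathcal A$, the zeros of $\xi$ are those of the binary form $\det(\theta_E,\theta)$ of degree $a+1$, and we have just seen that they are simple. So $\mathcal A$ consists of $3a$ lines, each meeting the others in exactly $a+1$ points. Panov and Petrunin [PP] proved that every such arrangement is $K(\pi,1)$. $\square$

In dimension three, Theorem 6.1 decides Saito's conjecture for all exponents except $\{1,a,2a-3\}$ and $\{1,a,2a-2\}$ with $a\ge4$. We have not settled these two cases.
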